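\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corr}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}

\begin{document}

\title{Effective polynomial bounds for algebraic relations on Pfaffian curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of points at which a holomorphic curve meets the algebraic varieties over $\Q$ of dimension $k$ by an effective polynomial in their degree and logarithmic height. The curve must have Zariski closure of dimension at least $2k+2$, and must be defined by Pfaffian functions or, more generally, satisfy a polynomial Bernstein inequality. For these curves, this proves the extension of Wilkie's conjecture to algebraic relations proposed by Binyamini, Hirata-Kohno, Kawashima and Salant.
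\end{abstract}
\keywords{Pfaffian functions, effectivity, algebraic independence, Wilkie's conjecture}
\subjclass[2020]{03C64 (Primary), 11J85, 11U09 (Secondary)}
\maketitle

\section{Introduction}\label{sec:intro}

Let $X\subseteq\R^n$ be definable in an o-minimal expansion of the real field. By the Pila--Wilkie Theorem \cite{PW}, only subpolynomially many rational points of bounded height lie on $X$ outside its connected, infinite, semi-algebraic subsets. For sets defined by Pfaffian functions, this was made effective by Jones and Thomas \cite{JT} in the case of surfaces, and then in all dimensions in \cite{BJST}. Binyamini, Novikov and Zak \cite{BNZ} went on to prove Wilkie's conjecture: for restricted sub-Pfaffian sets, and for sets definable in $\R_{\exp}$, the number of algebraic points in question is polynomial in their degree and logarithmic height. See \cite{BCN} for a uniform version in $\R_{\exp}$.

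An algebraic point is a point lying on a variety over $\Q$ of dimension zero. Binyamini, Hirata-Kohno, Kawashima and Salant \cite[Conjecture 1]{BHKS} conjecture that the same phenomenon occurs in every dimension $k$. Say that a variety over $\Q$ has \emph{size} at most $T$ if its degree and logarithmic height are at most $T$. Suppose that $X$ is definable in a sharply o-minimal structure with sharp derivatives, and discard those pieces of $X$ of positive dimension which lie in a complex variety of dimension $k+1$. The conjecture asserts that the varieties over $\Q$ of dimension $k$ and size at most $T$, taken all together, contain only polynomially many of the remaining points. For an analytic arc, it therefore predicts a polynomial bound as soon as the Zariski closure has dimension at least $k+2$.

In \cite{BHKS} this is proved when the degree of the varieties is held fixed. For growing degree, the authors regard the conjecture as out of reach and propose a weaker one, which asks only that the points be covered by polynomially many balls of radius $e^{-T}$. Their main theorem establishes the weaker statement when $k<\sqrt n-1$, for trajectories in $\C^n$ of polynomial vector fields having an arithmetic form of Nesterenko's $D$-property.

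Here we prove the conjectured bound itself for holomorphic curves, in the range $k\le n/2-1$. Our main result is Theorem \ref{thm:main}. The following consequence of it is simpler to state; the notion of complexity is recalled in Section \ref{sec:prelims}.

\begin{theorem}\label{thm:intro}
Let $k\ge0$ and $n\ge 2k+2$ be integers. Suppose that $\gamma_1,\ldots,\gamma_n$ are holomorphic on the disc $|z|<3$, are algebraically independent over $\Q$, and have real and imaginary parts which are Pfaffian, or implicitly defined from Pfaffian functions, of complexity at most $B$. There are $c,\kappa>0$, effectively computable from $n$ and $B$, such that, for all $T\ge1$, at most $cT^\kappa$ complex numbers $z$ with $|z|\le1$ have the property that $\langle\gamma_1(z),\ldots,\gamma_n(z)\rangle$ lies on some variety over $\Q$ of dimension at most $k$ and size at most $T$.
\end{theorem}

The same bound holds for holomorphic curves definable in any sharply o-minimal structure, with polynomial dependence on their degree (Corollary \ref{cor:sharp}), and for the trajectories considered in \cite{BHKS} (Corollary \ref{cor:traj}). This goes beyond the main theorem of \cite{BHKS} in three ways. We count points rather than balls. The range of $k$ is linear in $n$. Finally, neither a differential equation over a number field nor the $D$-property is required, so that in Theorem \ref{thm:intro} the constants are uniform over all curves of a given complexity, as they are in \cite{JT}.

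We do not prove the conjecture in full. We say nothing about curves whose Zariski closure has dimension between $k+2$ and $2k+1$, about real curves lacking a suitable holomorphic extension, or about sets of higher dimension. For $k=1$ and curves as above, the only dimension left open is three.

As an illustration, consider the $2k+2$ numbers $\log(z+3),\ldots,\log(z+2k+4)$. By Corollary \ref{cor:pfaff}, for all but $cT^\kappa$ values of $z$ in the unit disc, some $k+1$ of them satisfy no non-zero integer polynomial of degree and logarithmic length at most $T$. Nothing is assumed here about the arithmetic of $z$. The relevance of counting points, rather than balls, to transcendence theory is explained in \cite[\S2.3]{BHKS}.

Our proof starts as that of \cite{BHKS} does. Siegel's lemma gives an integer polynomial of size $d$ which vanishes at about $d^{n-k}$ of the points to be counted; for its use in point counting when $k=0$, see \cite{Wil}. In \cite{BHKS} the next step is Philippon's criterion \cite{Phi}, applied with matching upper and lower bounds for the values of such polynomials. This is the source of the balls, the square root and the $D$-property. We use a counting argument instead. At a point on a variety of dimension $k$, the polynomials of size $d$ take at most about $\exp(d^{k+1})$ values, and hence at most about $d^{k+1}$ different orders of magnitude (Corollary \ref{cor:scales}). Elementary substitutes for criteria of this kind have precedents in \cite{FZ} and \cite{Cha}. In the other direction, we show that polynomials with $M$ prescribed zeros in a large finite set generate nearly $M$ orders of magnitude on that set, for any polynomial bound on their number of further zeros (Proposition \ref{prop:osc}).

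The difficulty is that these orders of magnitude occur at different points, which lie on unrelated varieties. To bring them to a single point, we build a list of polynomials whose absolute values are multiplicatively independent, in a quantitative sense, on a large subset of the points. If the list could not be extended, then the orders of magnitude of every polynomial of size $d$, throughout that subset, would be controlled by those of the list at one point, and there would be too few of them. So the list can always be extended, which is also impossible.

Section \ref{sec:prelims} contains definitions and some complex analysis, and Section \ref{sec:arith} contains the arithmetic. Sections \ref{sec:decomp} and \ref{sec:osc} concern finite subsets of the plane. The list is constructed in Section \ref{sec:indep}, and the counting results are stated and proved in Section \ref{sec:counting}.

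\section{Preliminaries on Pfaffian functions}\label{sec:prelims}

A number is \emph{effective in} some parameters if it can be computed from them. We write $\Delta(x,\sigma)$ for the open disc with centre $x$ and radius $\sigma$, and $|F|_\sigma$ for the maximum of $|F|$ on $|z|\le\sigma$. Zeros are counted with multiplicity.

The \emph{length} of a polynomial is the sum of the absolute values of its coefficients. Let $\cP(t)$ be the set of $P\in\Z[X_1,\ldots,X_n]$ of degree at most $t$ and length at most $e^t$; we say that such $P$ have \emph{size} at most $t$. The size of a product is at most the sum of the sizes, and a sum of $N$ members of $\cP(t)$ lies in $\cP(t+\log N)$.

\begin{defn}
A \emph{Pfaffian chain} of order $r$ and degree $\alpha$ on an open set $V\subseteq\R^m$ is a list of analytic functions $f_1,\ldots,f_r$ such that each $\partial f_j/\partial x_i$ is a polynomial of degree at most $\alpha$ in $x,f_1,\ldots,f_j$. A \emph{Pfaffian function} of degree $\beta$ is a polynomial of degree at most $\beta$ in $x,f_1,\ldots,f_r$. Its \emph{complexity} is at most $B$ if $m,r,\alpha,\beta\le B$.

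Following \cite{JT}, a function on an open set $U\subseteq\R^2$ is \emph{implicitly defined from Pfaffian functions of complexity at most $B$}, or lies in $IP(B)$, if it is the first component of a continuous map $G\colon U\to\R^l$ with the following property. The graph of $G$ lies in a product of open intervals $V$, on which there are $l$ Pfaffian functions, with a common chain and complexity at most $B$, that vanish on the graph and whose Jacobian in the last $l$ variables is non-zero on the graph. A holomorphic map lies in $IP(B)$ if the real and imaginary parts of its coordinates do.
\end{defn}

As in \cite{JT}, the Pfaffian functions in Theorem \ref{thm:intro} are understood to be defined on products of open intervals. We need Khovanskii's theorem with its polynomial dependence on the degree \cite{Kho}, \cite[\S3]{GV}.

\begin{theorem}\label{thm:Kho}
Let $V\subseteq\R^m$ be a product of open intervals. Consider Pfaffian functions on $V$ of degree at most $t\ge1$, with a common chain of order $r$ and degree $\alpha$. Their common zero set has at most $(ct)^c$ connected components, where $c$ is effective in $m$, $r$ and $\alpha$.
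\end{theorem}

Our arguments use the curve only through the following Bernstein inequality.

\begin{defn}
Let $A,C\ge1$. A map $\gamma$ to $\C^n$, holomorphic near the closed disc $|z|\le2$, has \emph{growth type} $\langle A,C\rangle$ if
\[
|P\circ\gamma|_2\le\exp\big((At)^C\big)\,|P\circ\gamma|_1\qquad\text{for all }t\ge1\text{ and }P\in\cP(t).
\]
\end{defn}

\begin{lemma}\label{lem:valency}
Suppose that $F$ is holomorphic on $\Delta(0,3)$ and takes each value at no more than $p$ points. Then $|F|_2\le2e^{9p}|F|_1$.
\end{lemma}

\begin{proof}
Scale $F$ so that $|F|_1=1/2$. For almost every $\theta$, the solutions of $F=e^{i\theta}$ are simple, and they all have modulus greater than $1$. So the Nevanlinna counting function satisfies $N(5/2,e^{i\theta})\le p\log(5/2)\le p$. By Cartan's identity \cite[Chapter 1]{Hay}, the mean of $\log^+|F|$ over $|z|=5/2$ equals the mean of $N(5/2,e^{i\theta})$ over $\theta$, and so is at most $p$. The Poisson inequality now gives $\log|F|_2\le9p$.
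\end{proof}

\begin{corr}\label{cor:IPgrowth}
If $\gamma\colon\Delta(0,3)\to\C^n$ is holomorphic and lies in $IP(B)$, then it has growth type $\langle C,C\rangle$ for some $C$ effective in $n$ and $B$.
\end{corr}

\begin{proof}
Let $P\in\cP(t)$ be such that $P\circ\gamma$ is not constant, and let $w\in\C$. Combine the $2n$ implicit definitions, using separate auxiliary variables and concatenating the chains, and add the real and imaginary parts of the equation $P=w$. By the Implicit Function Theorem, each solution of $P(\gamma(z))=w$ gives an isolated solution of this system. Now apply Theorem \ref{thm:Kho} and Lemma \ref{lem:valency}.
\end{proof}

The next lemma, which is standard, lets us replace holomorphic functions by polynomials.

\begin{lemma}\label{lem:factor}
Suppose that $F\not\equiv0$ is holomorphic near $|z|\le2$ and that $|F|_2\le e^b|F|_1$, with $b\ge1$. Let $f$ be the monic polynomial whose zeros are the zeros of $F$ in $\Delta(0,3/2)$. Then $\deg f\le cb$, and $\log|F/f|$ is $cb$-Lipschitz on $|z|\le1$, where $c$ is an effective absolute constant.
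\end{lemma}

\begin{proof}
Choose $z_*$ with $|z_*|\le1$ and $|F(z_*)|=|F|_1$, and put $m=\deg f$. The Blaschke factor for $\Delta(0,2)$ of a zero of $f$ has modulus bounded away from $1$ at $z_*$. Dividing $F$ by these factors and using the maximum principle gives $m=O(b)$. The maximum principle also gives $|F/f|_2\le2^m|F|_2$, while $|(F/f)(z_*)|\ge3^{-m}|F|_1$. Hence $\log(2^m|F|_2)-\log|F/f|$ is a non-negative harmonic function on $\Delta(0,3/2)$ which is $O(b)$ at $z_*$. By Harnack's inequality, its gradient is $O(b)$ on $|z|\le1$.
\end{proof}

\section{Arithmetic Lemmas}\label{sec:arith}

In this section $0\le k<n$ and $T\ge1$, and $c$ denotes various positive numbers effective in $n$. Varieties over $\Q$ are taken to be pure-dimensional. The logarithmic height of such a variety is the logarithm of the largest modulus of a coefficient of its Chow form, normalised to have coprime integer coefficients. It is convenient to work with a condition that does not mention varieties.

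\begin{defn}
A point of $\C^n$ is \emph{$\langle k,T\rangle$-dependent} if every $k+1$ of its coordinates are a zero of some non-zero integer polynomial of size at most $T$.
\end{defn}

\begin{lemma}\label{lem:chow}
A point $p$ on a variety over $\Q$ of dimension at most $k$ and size at most $T$ is $\langle k,cT\rangle$-dependent.
\end{lemma}

\begin{proof}
We may assume that the dimension is $k$. Evaluating the Chow form at the hyperplanes $a_i\cdot X=y_i$, for $i=0,\ldots,k$, gives a non-zero integer polynomial $G(a,y)$ of size at most $cT$ such that $G(a,ap)=0$ for every $(k+1)\times n$ matrix $a$. Let $a^0$ be the matrix which selects $k+1$ given coordinates, and write $G(a^0+b,y)=\sum_\beta b^\beta G_\beta(y)$. The $G_\beta$ have size at most $cT$. Let $m$ be the least $|\beta|$ for which $G_\beta\ne0$. The part of degree $m$ in $b$ of the identity $G(a^0+b,a^0p+bp)=0$ shows that $G_\beta(a^0p)=0$ whenever $|\beta|=m$.
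\end{proof}

\begin{lemma}\label{lem:values}
If $p$ is $\langle k,T\rangle$-dependent and $D\ge1$, then
\[
\#\{P(p)\mid P\in\cP(D)\}\le\exp(cT^{2n}D^{k+1}).
\]
\end{lemma}

\begin{proof}
Let $I$ be a maximal set of indices such that the coordinates $p_I$ satisfy no non-zero integer polynomial of size at most $T$. Then $\#I\le k$. For each $j\notin I$ there is a non-zero $R_j\in\Z[X_I,X_j]$ of size at most $T$ which vanishes at $p$. By the choice of $I$, its degree $\delta_j$ in $X_j$ is positive, and its leading coefficient $a_j\in\Z[X_I]$ does not vanish at $p$.

Put $R_{j,0}=1$ and $R_{j,i+1}=a_jX_jR_{j,i}-b_{j,i}R_j$, where $b_{j,i}$ is the coefficient of $X_j^{\delta_j-1}$ in $R_{j,i}$. By induction, $R_{j,i}$ has size at most $i(T+1)$, has degree less than $\delta_j$ in $X_j$, and takes the value $(a_j(p)p_j)^i$ at $p$. So, if $a=\prod_{j\notin I}a_j(p)^{\lfloor D\rfloor}$, then each $aP(p)$ with $P\in\cP(D)$ is the value at $p$ of a polynomial of size at most $3nDT$ whose degree in each $X_j$ with $j\notin I$ is less than $T$. Such polynomials involve at most $T^n(3nDT+1)^k$ monomials, and each coefficient has at most $\exp(cDT)$ possible values. As $a\ne0$, the lemma follows.
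\end{proof}

We call a family of real numbers \emph{separated} if any two of them differ by at least $1$.

\begin{corr}\label{cor:scales}
Let $p$ be $\langle k,T\rangle$-dependent, let $D\ge1$ and let $N\le e^D$. Suppose that $P_1,\ldots,P_N\in\cP(D)$ do not vanish at $p$ and that the numbers $\log|P_i(p)|$ are separated. Then $N\le cT^{2n}D^{k+1}$.
\end{corr}

\begin{proof}
Each $|P_i(p)|$ exceeds the sum of all the smaller ones. So the $2^N$ sums of subfamilies of $P_1,\ldots,P_N$ take distinct values at $p$. These sums lie in $\cP(2D)$, and we apply Lemma \ref{lem:values}.
\end{proof}

\begin{corr}\label{cor:siegel}
If $d\ge c$ and $M\le d^{n-k}/(cT^{2n})$, then any $M$ points which are $\langle k,T\rangle$-dependent are zeros of a single non-zero $P\in\cP(d)$.
\end{corr}

\begin{proof}
There are at least $\exp(d^{n+1}/c)$ polynomials of degree at most $d/2$ with integer coefficients in $[0,e^{d/4}]$, and they lie in $\cP(d/2)$. By Lemma \ref{lem:values}, two of them agree at all $M$ points. Take their difference.
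\end{proof}

\section{Decomposition Lemmas}\label{sec:decomp}

We have no control over how the points to be counted cluster. In this section we separate two kinds of behaviour: either a set is strung out over many distances from one centre, or it can be split into many small discs which are far apart. By an \emph{annulus about $z_0$} we mean a set $\{\sigma\le|z-z_0|\le e\sigma\}$ with $\sigma>0$.

\begin{defn}
Let $S\subseteq\C$ be finite and let $K$ be a positive integer.
\begin{enumerate}[(i)]
\item A \emph{$\langle K,N\rangle$-ladder} in $S$ consists of a point $z_0\in\C$ and subsets $S_1,\ldots,S_K$ of $S\setminus\{z_0\}$, each with at least $N$ points, such that $|z'-z_0|\ge e|z-z_0|$ whenever $z\in S_l$, $z'\in S_{l'}$ and $l<l'$.
\item The set $S$ is \emph{$\langle K,N\rangle$-balanced} if, for every $z_0\in\C$ and every $S'\subseteq S$ with at least $N$ points, some annulus about $z_0$ contains at least $\#S'/K$ points of $S'$.
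\end{enumerate}
\end{defn}

Subsets of a balanced set are balanced with the same parameters.

\begin{lemma}\label{lem:noladder}
Suppose that $N\ge1$ and that $S$ contains no $\langle K,N\rangle$-ladder.
\begin{enumerate}[(i)]
\item The set $S$ is $\langle4K,8KN\rangle$-balanced.
\item Suppose that $L\subseteq\C$ is finite, that each of the discs $\Delta(x,\sigma_x)$, for $x\in L$, contains at least $N$ points of $S$, and that the discs $\Delta(x,8\sigma_x)$ are disjoint. Then $L$ is $\langle6K,2\rangle$-balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z_0$ and put $\tau(z)=\log|z-z_0|$.

(i) Let $\#S'\ge8KN$. Order $S'\setminus\{z_0\}$ by $\tau$ and cut it into $2K$ consecutive groups, each with at least $\#S'/4K$ points. If $\tau$ varied by more than $1$ on every group, then the odd-numbered groups would form a ladder. So some group lies in an annulus.

(ii) Remove from $L$ a point nearest to $z_0$. Each remaining $x$ is within $2|x-z_0|$ of the removed point, so $\sigma_x\le|x-z_0|/4$, and $|\tau-\tau(x)|<1/3$ on $\Delta(x,\sigma_x)$. If $\lfloor\tau(x)\rfloor$ took $3K$ values on the remaining points, then every third value would give a disc, and these discs would yield a ladder. So all but one of the points of $L$ lie in fewer than $3K$ annuli, which gives the claim.
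\end{proof}

\begin{lemma}\label{lem:split}
Let $Y$ be $\langle K,N\rangle$-balanced and non-empty, let $E\subseteq\C$ be finite, let $\nu$ and $R$ be positive integers, and put $s=\#E+2\nu$. Suppose that $\#Y\ge2sN$. There are discs $\Delta(x_l,\sigma_l)$ with centres in $Y$, for $l=1,\ldots,\nu$, each containing at least $\#Y/(10^3sKR^2)$ points of $Y$, such that the discs $\Delta(x_l,R\sigma_l)$ are disjoint from each other and from $E$.
\end{lemma}

\begin{proof}
Let $E'$ be a non-empty set of at most $s$ points. Call $x\in Y$ \emph{thin for $E'$} if $\Delta(x,\dist(x,E')/2R)$ contains fewer than $\#Y/(10^3sKR^2)$ points of $Y$.

We claim that fewer than half of the points of $Y$ are thin. Otherwise at least $\#Y/2s$ thin points share a nearest point $z_0\in E'$, and at least $\#Y/2sK$ of these lie in one annulus $\sigma\le|z-z_0|\le e\sigma$. Cover the annulus by $(18R)^2$ squares of side $\sigma/3R$. One square contains at least $\#Y/(648sKR^2)$ of these points. It lies in $\Delta(x,\dist(x,E')/2R)$ for each such point $x$, which is a contradiction.

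Now choose $2\nu$ points of $Y$ uniformly and independently. Given the others, each of them is thin for the union of $E$ with the others with probability less than $1/2$. So, for some choice, at least $\nu$ of them are not thin in this sense. The corresponding discs are as required.
\end{proof}

\section{Oscillation of polynomials on finite sets}\label{sec:osc}

The aim of this section is Proposition \ref{prop:osc}, which says that polynomials with many prescribed zeros in a balanced set exhibit many orders of magnitude there. No arithmetic is involved.

Let $Y\subseteq\C$ be a finite set with at least two points, and let $f\in\C[z]$ be non-zero. The \emph{spread} $\beta(Y)$ is the logarithm of the ratio of the largest to the smallest distance between distinct points of $Y$. A point $x\in Y$ is \emph{clear for $f$ in $Y$} if $f$ has no zero in $\Delta(x,\frac12\dist(x,Y\setminus\{x\}))$. These discs are disjoint, so at most $\deg f$ points of $Y$ fail to be clear. A point which is clear in $Y$ is clear in every larger set. For $Y'\subseteq Y$ with more than $\deg f$ points, put
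\[
\osc_Y(f,Y')=\max\big\{\log|f(x)/f(x')|\ \big|\ x,x'\in Y'\text{ are clear for }f\text{ in }Y\big\}.
\]

\begin{lemma}\label{lem:upper}
Suppose that $Z\ge1$ and $\deg f\le Z<\#Y'$. Then $\osc_Y(f,Y')\le Z(\beta(Y)+2)$. If moreover $Y'\subseteq\Delta(x_0,\sigma)$ and $f$ has $m$ zeros in $\Delta(x_0,4Z\sigma)$, then
\[
\osc_Y(f,Y')\le m(\beta(Y)+2)+1.
\]
\end{lemma}

\begin{proof}
Let $w$ be a zero of $f$, and let $x,x'\in Y'$ be clear. We have $|x-w|/|x'-w|\le1+|x-x'|/|x'-w|$. This is always at most $1+2e^{\beta(Y)}$. In the second situation it is at most $1+1/Z$ if $w\notin\Delta(x_0,4Z\sigma)$.
\end{proof}

For the converse inequality, fix positive integers $Z$, $K$, $\nu$ and a $\langle K,2\rangle$-balanced set $L$, and put
\[
Q=10^5\big((Z+1)^2+2\nu\big)KZ^2.
\]
Lemma \ref{lem:split}, with $R=4Z$, gives the following.
\begin{itemize}
\item[($*$)] Let $Y'\subseteq L$ have at least $Q$ points, and let $\#E\le(Z+1)^2$. There are $\nu$ discs $\Delta(x_l,\sigma_l)$ with centres in $Y'$, each containing at least $2\#Y'/Q$ points of $Y'$, such that the discs $\Delta(x_l,4Z\sigma_l)$ are disjoint from each other and from $E$.
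\end{itemize}
For $2\le W\le\#L$, let $\beta_W$ be the least spread of a subset of $L$ with $W$ points. It is non-decreasing in $W$. Comparing areas gives $W\le9e^{2\beta_W}$, so that
\begin{equation}\label{eq:rho}
\beta_W\ge\log(Q/3)\ge2\log(48(Z+1))\qquad\text{if }W\ge Q^2.
\end{equation}

\begin{lemma}\label{lem:lower}
Let $W\ge Q^2$ and $N\ge Q$ be integers, and let $Y'\subseteq Y\subseteq L$ with $\#Y'\ge QWN$. There is a disc $\Delta(x_0,\sigma)$ containing at least $N$ points of $Y'$ such that
\[
\osc_Y(f,Y')\ge m\beta_W/2
\]
for every non-zero $f$ of degree at most $Z$ with $m\ge1$ zeros in $\Delta(x_0,3\sigma)$.
\end{lemma}

\begin{proof}
Put $\rho=\beta_W$. Choose disjoint sets $E_0,\ldots,E_Z\subseteq Y'$ of $Z+1$ points in turn, each maximising the modulus of the Vandermonde determinant among the points not yet chosen. Let $Y''$ be the rest of $Y'$. The Lagrange basis polynomials of each of these Fekete sets $E_j$ have modulus at most $1$ on $Y''$.

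By ($*$), there is a disc $\Delta(x_1,\sigma_1)$ with centre in $Y''$, containing at least $WN$ points of $Y''$, such that $\Delta(x_1,4Z\sigma_1)$ meets none of the $E_j$. The zeros of the basis polynomials lie in the $E_j$, so their moduli on $\Delta(x_1,2\sigma_1)$ are at most $(1+1/2Z)^Z\le2$. For any given $f$, one of the $Z+1$ sets $E_j$ consists of points which are clear in $Y$. By Lagrange interpolation on that set, there is a clear point $x\in Y'$ with
\begin{equation}\label{eq:fekete}
|f|\le2(Z+1)|f(x)|\qquad\text{on }\Delta(x_1,2\sigma_1).
\end{equation}

Put $\sigma=3e^{-\rho}\sigma_1$. A maximal subset of $Y''\cap\Delta(x_1,\sigma_1)$ with mutual distances at least $\sigma$ has fewer than $W$ points, for otherwise it would contain $W$ points of spread less than $\rho$. So some disc $\Delta(x_0,\sigma)$ with $x_0\in\Delta(x_1,\sigma_1)$ contains at least $N$ points of $Y''$. This disc does not depend on $f$.

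Suppose that $f$ has $m\ge1$ zeros in $\Delta(x_0,3\sigma)$. As $N>Z$, there is a clear point $x'\in Y'\cap\Delta(x_0,\sigma)$. Divide $f$ by the $m$ corresponding linear factors, and apply the maximum principle on $\Delta(x_0,\sigma_1)$. Using \eqref{eq:fekete} and $3\sigma\le\sigma_1/2$, we obtain
\[
|f(x')|\le2(Z+1)|f(x)|\left(\frac{4\sigma}{\sigma_1-3\sigma}\right)^m\le2(Z+1)(24e^{-\rho})^m|f(x)|.
\]
The lemma now follows from \eqref{eq:rho}.
\end{proof}

\begin{proposition}\label{prop:osc}
For all positive integers $r$ and $C$ there is a number $c$, effective in $r$ and $C$, with the following property. Let $h\ge2$ be an integer, and let $Z,K,H\le h^C$ be positive integers. Let $L$ be a $\langle K,2\rangle$-balanced set with at least $h^c$ points. Let $\cF$ be a family of non-zero polynomials of degree at most $Z$ such that every subset of $L$ with at most $(8hH)^r$ points lies in the zero set of a member of $\cF$. Then there are numbers $y_1,\ldots,y_r$ with
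\[
y_1\ge H,\qquad y_{t+1}\ge Hy_t\quad(1\le t<r),
\]
each of the form $\log|f(x)/f(x')|$ for some $f\in\cF$ and some $x,x'$ which are clear for $f$ in $L$.
\end{proposition}

\begin{proof}
Take $\nu=8hH$ in the definition of $Q$. Put $q=2C+3$, so that $h^{q-1}\ge4ZH$. Define $W_0=Q^2$ and $W_{j+1}=(Q^2W_j)^r$, and choose $c$ so that $h^c\ge W_{rq+1}$. Write $\rho_j=\beta_{W_j}$. For $0\le j\le rq$, let $Y_j\subseteq L$ have $W_{j+1}$ points and spread $\rho_{j+1}$.

Suppose first that $\rho_{j+1}>h\rho_j$ for all $j\le rq$. Apply Lemma \ref{lem:lower} with $Y'=Y=Y_j$, $W=W_j$ and $N=Q$. Choose $f_j\in\cF$ vanishing at a point of $Y_j$ in the resulting disc. Together with Lemma \ref{lem:upper}, this gives
\[
\rho_j/2\le\osc_{Y_j}(f_j,Y_j)\le2Z\rho_{j+1}.
\]
Let $y_t$ be this oscillation for $j=tq$. Then $y_1\ge h^q\rho_0/2\ge H$, and
\[
y_{t+1}\ge h^{q-1}\rho_{tq+1}/2\ge2ZH\rho_{tq+1}\ge Hy_t.
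\]

Now suppose that $\rho_{j+1}\le h\rho_j$ for some $j\le rq$. Put $Y=Y_j$, $W=W_j$ and $\rho=\rho_j$, so that $\beta(Y)+2\le2h\rho$. We construct a tree of subsets of $Y$. A node of height $t$ will have at least $N_t=(Q^2W)^t$ points, and the root is $Y$, of height $r$. Given a node $Y'$ of height $t$, Lemma \ref{lem:lower} provides a disc $\Delta(x_0,\sigma)$ containing at least $QN_{t-1}$ points of $Y'$.
\begin{itemize}
\item If $t=1$, we mark $\nu$ of these points.
\item If $t>1$, we apply ($*$) to $Y'\cap\Delta(x_0,\sigma)$, and take as the children of $Y'$ the $\nu$ sets $Y'\cap\Delta(x_0,\sigma)\cap\Delta(x_l,\sigma_l)$. The discs $\Delta(x_l,4Z\sigma_l)$ are disjoint and have centres in $\Delta(x_0,\sigma)$. As there are at least two of them, they lie in $\Delta(x_0,3\sigma)$.
\end{itemize}
At most $\nu^r$ points are marked, so some $f\in\cF$ vanishes at all of them. Let $y_t$ be the least value of $\osc_Y(f,Y')$ over the nodes $Y'$ of height $t$.

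By Lemma \ref{lem:lower}, $y_1\ge\nu\rho/2\ge2H$. Suppose that $t<r$ and $y_t\ge2$, and let $Y'$ be a node of height $t+1$. By Lemma \ref{lem:upper}, applied to its children, $f$ has at least $(y_t-1)/2h\rho\ge y_t/4h\rho$ zeros in each of the discs $\Delta(x_l,4Z\sigma_l)$. So $f$ has at least $\nu y_t/4h\rho$ zeros in $\Delta(x_0,3\sigma)$, and Lemma \ref{lem:lower} gives
\[
\osc_Y(f,Y')\ge\frac{\nu y_t}{8h}=Hy_t.
\]
Thus $y_{t+1}\ge Hy_t$, as required.
\end{proof}

\section{Independent lists of polynomials}\label{sec:indep}

Throughout this section $n=2k+2$ and $T\ge1$, and $\gamma$ is a map to $\C^n$ of growth type $\langle A,C\rangle$ whose coordinates are algebraically independent over $\Q$. \emph{Constants}, including those implied by $O(\cdot)$, are effective in $k$ and $C$. Let $\Sigma$ be the set of $z$ with $|z|\le1$ for which $\gamma(z)$ is $\langle k,T\rangle$-dependent. For non-zero $P\in\Z[X_1,\ldots,X_n]$, write $u_P=\log|P\circ\gamma|$.

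Let $d$ be the least integer with $d\ge\max\{A,T^{200n},c_0\}$, where $c_0$ is a sufficiently large constant. Put
\begin{gather*}
r=20(k+2)^2,\qquad J=100r(k+2),\qquad h=\lceil d^{1/(100r)}\rceil,\\
H=\lceil d^{(k+1.5)/r}\rceil,\qquad D=d^{1+(k+2)/r},\qquad M=\lfloor d^{k+1.9}\rfloor.
\end{gather*}
Note that $(8hH)^r\le M$, that $T^{2n}\le d^{0.01}$ and that $D^{k+1}\le d^{k+1.05}$. Since $n-k=k+2$, Corollaries \ref{cor:siegel} and \ref{cor:scales} and Lemma \ref{lem:factor} give, respectively, the following three facts.
\begin{enumerate}[({F}1)]
\item Any subset of $\Sigma$ with at most $M$ points lies in the zero set of $P\circ\gamma$ for some non-zero $P\in\cP(d)$.
\item For $z\in\Sigma$, any separated family of finite values $u_P(z)$, with $P\in\cP(D)$, has fewer than $d^{k+1.1}$ members.
\item There is a positive integer $Z\le d^{O(1)}$ such that, for each non-zero $P\in\cP(d)$, there is a monic polynomial $f_P$ of degree at most $Z$ for which $u_P-\log|f_P|$ extends to a $Z$-Lipschitz function on $|z|\le1$. In particular, $f_P$ and $P\circ\gamma$ have the same zeros there.
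\end{enumerate}

\begin{defn}
Polynomials $P_1,\ldots,P_i\in\cP(d)$ are \emph{independent at $z$} if none of them vanishes at $\gamma(z)$ and
\[
|a_1u_{P_1}(z)+\cdots+a_iu_{P_i}(z)|\ge1
\]
for all integers $a_1,\ldots,a_i\in[-h,h]$, not all zero. The empty list is independent everywhere.
\end{defn}

\begin{lemma}\label{lem:short}
If $i\le J$ and $P_1,\ldots,P_i$ are independent at a point of $\Sigma$, then $h^i<d^{k+1.1}$. In particular, $i<J$.
\end{lemma}

\begin{proof}
The products $\prod_jP_j^{a_j}$ with $0\le a_j<h$ have size at most $Jhd\le D$, and the logarithms of their moduli at the point are separated. Apply (F2), and note that $h^J\ge d^{k+2}$.
\end{proof}

On the other hand, an independent list can be extended at a polynomial cost in the number of points.

\begin{proposition}\label{prop:step}
There is a constant $c_1$ with the following property. Let $S\subseteq\Sigma$ be a finite set of diameter at most $1/Z$ with at least $d^{c_1}$ points. Let $0\le i<J$, and suppose that $P_1,\ldots,P_i$ are independent at every point of $S$. Then there is a $P\in\cP(d)$ such that $P_1,\ldots,P_i,P$ are independent at no fewer than $d^{-c_1}\#S$ points of $S$.
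\end{proposition}

\begin{proof}
Write $u_j=u_{P_j}$ and $f_j=f_{P_j}$. By (F3), each difference $u_P-\log|f_P|$ varies by at most $1$ on $S$. Put $N=d^{-c_1}\#S\ge1$ and
\[
K_0=c_2(2h+1)^JhZ,\qquad K=(JZ+1)M(Z+1)K_0,
\]
where $c_2$ is a sufficiently large integer constant. Then $K\le d^{O(1)}$, and $K$ does not depend on $c_1$.

\medskip
\noindent\emph{Case 1: $S$ contains a $\langle K,N\rangle$-ladder $z_0,S_1,\ldots,S_K$.} Put $\tau(z)=\log|z-z_0|$, with $\tau(z_0)=-\infty$. A \emph{run} is a set of consecutive indices, and its \emph{span} is the smallest interval containing $\tau(S_l)$ for all $l$ in the run. The spans of disjoint runs are at distance at least $1$ from each other. A run is \emph{free} for a polynomial $f$ if $f$ has no zero $w$ with $\tau(w)$ within $1/3$ of its span. Among any family of disjoint runs, at most $\deg f$ are not free for $f$.

If $|\tau(z)-\tau(w)|\ge1/3$, then $\log|z-w|=\max\{\tau(z),\tau(w)\}+O(1)$. So, on the sets of a run which is free for $f_P$, we have
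\begin{equation}\label{eq:slope}
u_P=m\tau+\lambda+O(Z).
\end{equation}
Here $\lambda$ does not depend on the point, and the \emph{slope} $m$ is the number of zeros $w$ of $f_P$ for which $\tau(w)$ lies below the span.

Cut $\{1,\ldots,K\}$ into $JZ+1$ equal runs. One of them is free for all of $f_1,\ldots,f_i$; let $m_1,\ldots,m_i$ be the slopes. Cut this run into $M$ equal runs, and choose one point from the sets of each. By (F1), there is a non-zero $P\in\cP(d)$ such that $f_P$ vanishes at these $M$ points. Each of the $M$ runs contains a run of length $K_0$ which is free for $f_P$. The slopes of $u_P$ on the first, third, fifth, \ldots\ of these are strictly increasing, since a zero of $f_P$ lies between any two of them. So at least $M/2$ different slopes occur.

By Lemma \ref{lem:short}, the number of integers $m$ satisfying some equation $am+\sum_ja_jm_j=0$, with integers $1\le a\le h$ and $|a_j|\le h$, is at most
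\[
h(2h+1)^i\le3^Jhd^{k+1.1}<M/2.
\]
Fix a run of length $K_0$, as above, on which the slope of $u_P$ satisfies no such equation. By \eqref{eq:slope}, each function $au_P+\sum_ja_ju_j$ has the form $m'\tau+\lambda'+O(hZ)$ on this run, with $m'$ a non-zero integer. It can therefore take a value in $(-1,1)$ on only $O(hZ)$ of the sets $S_l$ of the run. There are at most $(2h+1)^J$ such functions. So, by the choice of $K_0$, there is an $S_l$ on which they all have modulus at least $1$. Then $P_1,\ldots,P_i,P$ are independent at every point of $S_l$.

\medskip
\noindent\emph{Case 2: $S$ contains no $\langle K,N\rangle$-ladder.} By Lemma \ref{lem:noladder}(i), $S$ is $\langle4K,8KN\rangle$-balanced. Let $W\le d^{O(1)}$ be an integer for which Proposition \ref{prop:osc}, with our $r$, $h$, $H$ and $Z$, applies to $\langle6K,2\rangle$-balanced sets of $W$ points. This $W$ does not depend on $c_1$.

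We apply Lemma \ref{lem:split} twice, with $R=8Z$. Each application loses a factor $d^{O(1)}$ which does not depend on $c_1$. So, if $c_1$ is large enough, the hypotheses of that lemma are met and the discs obtained contain at least $N$ points.

First take $\nu=1$, and let $E$ be the set of zeros of $f_1\cdots f_i$. This gives a disc with centre $z_*\in S$; let $S_*$ be the part of $S$ inside it. If a polynomial $f$ of degree at most $Z$ has no zero in $\Delta(x,4Z\sigma)$, then $\log|f|$ varies by $O(1)$ on $\Delta(x,\sigma)$. Hence
\begin{equation}\label{eq:const}
u_j=u_j(z_*)+O(1)\quad\text{on }S_*,\qquad j=1,\ldots,i.
\end{equation}

Next apply Lemma \ref{lem:split} to $S_*$, with $\nu=W$ and $E=\emptyset$. This gives a set $L\subseteq S_*$ of $W$ points and disjoint discs $\Delta(x,8Z\sigma_x)$, for $x\in L$, such that each set $S_x=S_*\cap\Delta(x,\sigma_x)$ has at least $N$ points. By Lemma \ref{lem:noladder}(ii), $L$ is $\langle6K,2\rangle$-balanced. If $x$ is clear for $f_P$ in $L$, then $f_P$ has no zero in $\Delta(x,4Z\sigma_x)$, and so
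\begin{equation}\label{eq:leaf}
u_P=u_P(x)+O(1)\quad\text{on }S_x.
\end{equation}

Suppose that the conclusion of the proposition fails. Let $P\in\cP(d)$ be non-zero, and let $x$ be clear for $f_P$ in $L$. Then $P_1,\ldots,P_i,P$ fail to be independent at some point of $S_x$, although $P_1,\ldots,P_i$ are independent there. By \eqref{eq:const} and \eqref{eq:leaf}, there are integers $1\le a\le h$ and $|a_j|\le h$ with
\begin{equation}\label{eq:relation}
au_P(x)=\sum_ja_ju_j(z_*)+O(h).
\end{equation}
The point here is that the right-hand side involves only the single point $z_*$.

By (F1), Proposition \ref{prop:osc} applies to $L$ and the family of all the $f_P$. Let $y_1,\ldots,y_r$ be the numbers it provides. Each $y_t$ equals $u_P(x)-u_P(x')+O(1)$, for some $P$ and some $x,x'$ which are clear for $f_P$. Combining the relations \eqref{eq:relation} for $x$ and $x'$, we find integers $1\le b_t\le h^2$ and $|b_{tj}|\le2h^2$ such that
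\[
s_t:=\sum_jb_{tj}u_j(z_*)=b_ty_t+O(h^2).
\]
As $y_t\ge H$ and $H/h^2$ is large, $y_t/2\le s_t\le2h^2y_t$. Put $H'=\lfloor H/4h^2\rfloor$. Then $s_1\ge1$ and $s_{t+1}\ge H's_t$. So the $(H')^r$ sums $\sum_tg_ts_t$, with integers $0\le g_t<H'$, are separated.

Each of these sums is a combination of $u_1(z_*),\ldots,u_i(z_*)$ with integer coefficients of modulus at most $G=2rHh^2$. After adding the fixed number $G\sum_ju_j(z_*)$, they become values $u_{P'}(z_*)$, where $P'$ is a product of powers of $P_1,\ldots,P_i$ of size at most $2GJd\le D$. Now (F2) gives $(H')^r<d^{k+1.1}$. But $(H')^r$ is at least a positive constant times $d^{k+1.48}$, a contradiction.
\end{proof}

\section{Counting results}\label{sec:counting}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $k\ge0$ be an integer and let $A,C\ge1$. Suppose that $\gamma$ is a map to $\C^n$ of growth type $\langle A,C\rangle$, at least $2k+2$ of whose coordinates are algebraically independent over $\Q$. There are $c,\kappa>0$, effective in $k$ and $C$, such that, for all $T\ge1$,
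\[
\#\{z\in\C\mid|z|\le1\text{ and }\gamma(z)\text{ is }\langle k,T\rangle\text{-dependent}\}\le c(AT)^\kappa.
\]
The same bound holds, with $c$ depending also on $n$, for the number of $z$ with $|z|\le1$ such that $\gamma(z)$ lies on a variety over $\Q$ of dimension at most $k$ and size at most $T$.
\end{theorem}

\begin{proof}
The second statement follows from the first by Lemma \ref{lem:chow}. For the first, we may discard coordinates and assume that $n=2k+2$, so that we are in the setting of Section \ref{sec:indep}.

The closed unit disc is covered by $9Z^2$ sets of diameter at most $1/Z$. Suppose that $\Sigma$ has at least $9Z^2d^{Jc_1}$ points. Then it has a finite subset of diameter at most $1/Z$ with at least $d^{Jc_1}$ points. Starting from the empty list, apply Proposition \ref{prop:step} $J$ times, each time passing to the points at which the new list is independent. This yields $J$ polynomials which are independent at a point of $\Sigma$, contrary to Lemma \ref{lem:short}. Hence $\#\Sigma<9Z^2d^{Jc_1}\le d^{O(1)}$, and the theorem follows from the choice of $d$.
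\end{proof}

The hypothesis on the coordinates holds whenever the complex Zariski closure of the image of $\gamma$ has dimension at least $2k+2$. Combining Theorem \ref{thm:main} with Corollary \ref{cor:IPgrowth} gives the following, which contains Theorem \ref{thm:intro}.

\begin{corr}\label{cor:pfaff}
Suppose that $\gamma\colon\Delta(0,3)\to\C^n$ is holomorphic, lies in $IP(B)$, and has $2k+2$ coordinates which are algebraically independent over $\Q$. Then both sets in Theorem \ref{thm:main} have at most $cT^\kappa$ elements, where $c$ and $\kappa$ are effective in $n$ and $B$.
\end{corr}

For sharply o-minimal structures and the notions of format and degree, we refer to \cite[\S2]{BNZ}. Sharp derivatives are not needed in the next statement.

\begin{corr}\label{cor:sharp}
Suppose that $\gamma\colon\Delta(0,3)\to\C^n$ is holomorphic and has $2k+2$ coordinates which are algebraically independent over $\Q$. Suppose that its graph has format $F$ and degree $\delta$ in a sharply o-minimal structure. Then both sets in Theorem \ref{thm:main} have at most $c(\delta T)^\kappa$ elements, where $c$ and $\kappa$ depend only on the structure and on $F$.
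\end{corr}

\begin{proof}
Let $P\in\cP(t)$ be such that $P\circ\gamma$ is not constant. Each fibre of $P\circ\gamma$ is definable and discrete, and hence finite. Its projections to the real and imaginary axes have format bounded in terms of $F$, and degree $O(\delta+t)$. By the axioms of sharp o-minimality, the number of points in the fibre is bounded by a polynomial in $\delta+t$ which depends only on $F$ and the structure. By Lemma \ref{lem:valency}, $\gamma$ has growth type $\langle C\delta,C\rangle$ for a suitable $C$, and Theorem \ref{thm:main} applies.
\end{proof}

After rescaling and covering by finitely many discs, Corollary \ref{cor:sharp} proves \cite[Conjecture 1]{BHKS} for every compact real analytic arc which has a definable holomorphic extension and whose Zariski closure has dimension at least $2k+2$.

Finally we turn to the setting of the main theorem of \cite{BHKS}. Let $\gamma\colon\Delta(0,1)\to\C^n$ be a holomorphic trajectory, continuous up to the boundary, of a polynomial vector field defined over a number field. Let $\Gamma$ be the image of the disc $|z|\le1/e$. If the arithmetic $D$-property holds, then the Lower Bound Theorem stated in \cite[\S1.5]{BHKS} provides a number $C_\gamma$ such that
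\begin{equation}\label{eq:lbt}
\max_\Gamma|P|\ge\exp(-C_\gamma t^n)\qquad\text{for all }t\ge1\text{ and all non-zero }P\in\cP(t).
\end{equation}

\begin{corr}\label{cor:traj}
In this setting, let $k\le n/2-1$. There are $c,\kappa>0$ such that, for all $T\ge1$, at most $cT^\kappa$ points of $\Gamma$ lie on varieties over $\Q$ of dimension at most $k$ and size at most $T$. The exponent $\kappa$ depends only on $n$.
\end{corr}

\begin{proof}
By \eqref{eq:lbt}, the coordinates of $\gamma$ are algebraically independent over $\Q$. Since $\gamma$ is bounded, \eqref{eq:lbt} also shows that $z\mapsto\gamma(z/e)$ has growth type $\langle A,n\rangle$ for some $A$. Apply Theorem \ref{thm:main}.
\end{proof}

The condition $k<\sqrt n-1$ of \cite{BHKS} gives $n\ge(k+1)^2+1\ge2k+2$, so Corollary \ref{cor:traj} covers every case treated there.

\begin{remark}
The hypothesis $n\ge2k+2$ enters only through the comparison of (F1) with (F2). A polynomial of size $d$ can be made to vanish at about $d^{n-k}$ of the points, and we need this to exceed the number $d^{k+1}$ of orders of magnitude available at one of them by a power of $d$. Reaching the conjectured range $n\ge k+2$ along these lines would require a more efficient auxiliary polynomial.
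\end{remark}

\end{document}
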